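\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\eps}{\varepsilon}

\title[Log surfaces and the Hodge index theorem]
{Boundedness of Log Surfaces from the Hodge Index Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\begin{say}
On a nonsingular surface with ample $K$, the number $K^2$ is a positive
integer, and fixing it leaves a bounded family of surfaces. Alexeev
\cite{Ale94} found the right form of these facts for singular surfaces
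with boundary, and so settled a conjecture of Koll\'ar. We give a short
proof of his theorems, with real coefficients, in any characteristic, and
with the singularities tested on the minimal resolution (MR) only.
\end{say}

\begin{thm}[Alexeev]\label{main}
Let $\eps,v>0$, and let $\cC\subset[0,1]$ satisfy the descending chain
condition (D.C.C.). Consider projective surface pairs $(X,B=\sum b_jB_j)$.
\begin{enumerate}
\item The surfaces $X$ underlying MR $\eps$-log terminal pairs with
$-(K_X+B)$ nef are bounded, if we omit the pairs with $B=0$,
$K_X\equiv0$ and only Du Val singularities.
\item If $(X,B)$ is MR $\eps$-log terminal, $b_j\in\cC$, and $K_X+B$ is big
and nef with $(K_X+B)^2\le v$, then $(X,\supp B)$ lies in a bounded class.
\item The MR semi-log canonical pairs with $b_j\in\cC$, $K_X+B$ ample and
$(K_X+B)^2=v$ are bounded.
\item The numbers $(K_X+B)^2$, for MR semi-log canonical pairs with
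$b_j\in\cC$ and $K_X+B$ ample, form a D.C.C. set.
\end{enumerate}
\end{thm}

\begin{say}
The principal statements are (3) and (4). The original proof obtains (1) by
Nikulin's diagram method, and uses \cite{Ale93} to show that
$K+(1-\delta)B$ stays big for a uniform $\delta>0$. From these two results
it builds a bounded birational model, over which it analyzes the limits of
the coefficients case by case. Alexeev and Mori \cite{AM04} removed the
diagram method and obtained effective bounds. Hacon and Kov\'acs
\cite{HK19} simplified the input from \cite{Ale93}, and used effective
results on adjoint linear systems together with ultraproducts. Both papers
still go through the uniform $\delta$. In characteristic zero, Hacon,
McKernan and Xu \cite{HMX14,HMX18} treat all dimensions.
\end{say}

\begin{say}
Our proof of (2)--(4) needs neither (1) nor the uniform $\delta$, and it
uses no ascending chain condition and no effective birationality. It has
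three steps.
\begin{itemize}
\item The Hodge index theorem bounds from below the degree of $K+B$ on
curves of nonnegative square (Lemma~\ref{key}).
\item As a result, contracting $(-1)$-curves of small degree leads to a
nonsingular surface on which all relevant intersection numbers are bounded
(Theorem~\ref{model}).
\item Over that surface the coefficients are monotone functions on
$\mathbb N^2$, and Higman's lemma compares two of them
(Theorem~\ref{compare}).
\end{itemize}
These steps prove (4), and they leave finitely many numerical types in (3).
Families are constructed only afterwards. Part (1) is proved in
Section~\ref{sec:neg}, on which nothing else depends.
\end{say}

\begin{say}
Several ideas are borrowed. The reduction to blowups of crossings, and the
use of negativity for the coefficients outside $\cC$, come from
\cite{Ale94}, which credits G.~Xiao for ideas in that part. Rescaling a
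divisor to a fixed volume is Tsuji's device, see \cite{HMX13}.
Lemma~\ref{wqo} is a known form of Maclagan's theorem \cite{Mac01,AP04},
which Musta\c t\u a and Nakamura applied to minimal log discrepancies
\cite{MN18}. Lemma~\ref{rho} and its proof follow
\cite[Theorem~1.8]{AM04}. To our knowledge, the first two steps above, and
the use of Lemma~\ref{wqo} in the third, are new.
\end{say}

\begin{say}
The ground field is algebraically closed, of any characteristic. A curve on
a surface is irreducible unless it is called a reduced curve. We put
$\mathbb N=\{0,1,\dots\}$ and assume, as we may, that $0,1\in\cC$.
\end{say}

\section{Definitions}

\begin{defn}
A \emph{pair} $(X,B)$ consists of a reduced projective $S_2$ surface $X$
with at worst nodes in codimension one, and a divisor $B=\sum b_jB_j$ with
$0\le b_j\le1$ and no component in the singular locus, such that $K_X+B$ is
$\mathbb R$-Cartier. Let $\nu:\bar X\to X$ be the normalization and
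$f:Y\to\bar X$ the minimal resolution, and write
\[
K_Y+B^Y=f^*\nu^*(K_X+B).
\]
The conductor appears in $B^Y$ with coefficient 1, and $B^Y\ge0$ because
$K_Y$ is $f$-nef. The pair is \emph{MR semi-log canonical} if all
coefficients of $B^Y$ are at most 1. It is \emph{MR $\eps$-log terminal} if
they are less than $1-\eps$; then $X$ is normal. The first class contains
all semi-log canonical pairs, and all pairs called MR semi-log canonical in
\cite{Ale94}.
\end{defn}

\begin{defn}
As in \cite{Ale94}, a class of surfaces with marked curves is
\emph{bounded} if its members occur among the fibers of one morphism of
schemes of finite type with marked closed subschemes. For pairs $(X,B)$ we
also require that only finitely many coefficients occur.
\end{defn}

\begin{defn}
If $P$ is a big and nef $\mathbb R$-divisor on a nonsingular surface, a
curve $C$ with $PC=0$ is called \emph{null}. By the Hodge index theorem the
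null curves are finite in number and have a negative definite intersection
matrix.

A \emph{$\cC$-pair} $(Y,B)$ is a connected nonsingular projective surface
with a divisor $B$, with coefficients in $[0,1]$, such that $P=K_Y+B$ is
big and nef and every curve that is not null has its coefficient in $\cC$.
It is \emph{minimal} if no $(-1)$-curve is null. We write $\Sigma$ for the
union of $\supp B$ and the null curves.

The \emph{matrix} of a reduced curve $D=\sum D_i$ on a nonsingular surface
$Z$ is the intersection matrix of $K_Z,D_1,D_2,\dots$ The \emph{type} of a
$\cC$-pair is the matrix of $\Sigma$ together with the coefficients of $B$.
\end{defn}

\begin{say}\label{reduce}
In \ref{main}(2), $(Y,B^Y)$ is a $\cC$-pair. In (3) and (4) the null curves
are exactly the $f$-exceptional ones. So the connected components of
$(Y,B^Y)$ are minimal $\cC$-pairs, and $(K_X+B)^2$ is the sum of their
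numbers $P^2$.
\end{say}

\section{Some tools for proving boundedness}

\begin{say}
The finite sums of elements of a D.C.C. set of nonnegative reals again form
a D.C.C. set. A partially ordered set $Q$ is \emph{well partially ordered}
if every sequence in it has an infinite nondecreasing subsequence. This
holds for $\cC$ and is preserved by finite products. By Higman's lemma
\cite{Hig52} it passes from $Q$ to the set of finite words in $Q$, where
$(x_0,\dots,x_m)\le(y_0,\dots,y_n)$ means that $x_i\le y_{\phi(i)}$ for all
$i$ and some strictly increasing $\phi$.
\end{say}

\begin{lem}\label{wqo}
The nonincreasing functions $\mathbb N^2\to\cC$, compared pointwise, are
well partially ordered.
\end{lem}

\begin{proof}
It is enough to show that the property passes from $Q$ to the set of
nonincreasing functions $g:\mathbb N\to Q$, and to apply this twice. Such a
$g$ takes a constant value $g(\infty)$ from some index $m$ on. Attach to it
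the word $w(g)=(g(0),\dots,g(m))$. Suppose $w(g)\le w(g')$ and
$g(\infty)\le g'(\infty)$. Then $g(i)\le g'(\phi(i))\le g'(i)$ for
$i\le m$, and $g(i)=g(\infty)\le g'(i)$ for $i>m$. So $g\le g'$, and
Higman's lemma finishes the proof.
\end{proof}

\begin{say}
The next three results are used only to pass from numbers to families. The
proof of \ref{main}(4) does not need them.
\end{say}

\begin{thm}[Matsusaka \cite{Mat86}, Koll\'ar {\cite[2.1.2, 2.5.2]{Kol85}}]
\label{MK}
Reduced projective surfaces $X$ with an ample Cartier divisor $H$ and a
fixed Hilbert polynomial form a bounded polarized family. If $X$ is normal,
it suffices to bound $H^2$ and $|HK_X|$.
\end{thm}

Reduced curves of bounded $H$-degree on these surfaces are then bounded
too.

\begin{thm}\label{local}
Let $f:Y\to X$ resolve a normal surface singularity, and let $L$ be an
integral divisor on $Y$.
\begin{enumerate}
\item \cite[10.4]{Kol13} If $L-K_Y-\Delta$ is $f$-nef for an exceptional
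divisor $\Delta$ with coefficients in $[0,1)$, then $R^1f_*\cO(L)=0$.
\item \cite[12.1]{Lip69} If the singularity is rational and $L$ has degree
zero on every exceptional curve, then $L\sim0$ near the fiber.
\end{enumerate}
\end{thm}

In (1) we may allow real $\Delta$, since the conditions on it are rational
linear inequalities.

\begin{thm}[Ferrand {\cite[5.4]{Fer03}}]\label{ferrand}
Let $U$ and $W$ be projective over an affine scheme, let $V\subset U$ be
closed, and let $V\to W$ be finite. Then the pushout $T=U\amalg_VW$ is a
scheme, $U\amalg W\to T$ is finite and surjective, and
$0\to\cO_T\to\cO_U\oplus\cO_W\to\cO_V\to0$ is exact.
\end{thm}

\section{Easy lemmas on nonsingular surfaces}

\begin{say}\label{norm}
Let $Y$ be a nonsingular projective surface and $H$ a real class with
$H^2>0$. The Hodge index theorem says that $x^2\le(Hx)^2/H^2$ for all $x$,
and that
\[
\|x\|^2=2(Hx)^2/H^2-x^2
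\]
defines a Euclidean norm on $\Num(Y)_{\mathbb R}$ with
$|xy|\le\|x\|\,\|y\|$. If $HC\ge\alpha>0$ and $-C^2\le\beta+HC$ with
$\beta\ge0$, then
\begin{equation}\label{cone}
\|C\|\le c\cdot HC,\qquad\text{where } c^2=2/H^2+\beta/\alpha^2+1/\alpha .
\end{equation}
In that case $(H+x)C>0$ whenever $\|x\|<1/c$.
\end{say}

\begin{say}
Let $B\ge0$, and let $C$ be a curve with coefficient $b$ in $B$. If
$C^2=-n<0$ and $(K_Y+B)C\le0$, then
\begin{equation}\label{adj}
2p_a(C)-2+(1-b)n=(K_Y+bC)C\le0 .
\end{equation}
Thus $(1-b)n\le2$. If $b<1/3$, then $C$ is a $(-1)$- or a $(-2)$-curve.

Noether's formula, with the inequalities $\rho\le b_2$ and
$b_1\le2h^1(\cO)$ for the Betti numbers, gives
\begin{equation}\label{noether}
\rho(Y)\le10+12p_g(Y)-K_Y^2 .
\end{equation}
\end{say}

\begin{defn}
A \emph{test divisor} on $Y$ is a divisor $F=\pi^*C$, where $\pi:Y\to Z$ is
a birational morphism to a nonsingular surface and $C$ is a curve with
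$C^2\ge0$. It is nef and nonzero, and $F^2+K_YF\ge-2$.
\end{defn}

\begin{lem}\label{mmp}
Let $A$ be a nef $\mathbb R$-divisor on $Y$ with $AF\ge3$ for all test
divisors $F$. Then there is a birational morphism $\pi:Y\to Z$ to a
nonsingular surface such that
\[
K_Y+A=\pi^*M+R,
\]
where $M=K_Z+\pi_*A$ is nef, $R\ge0$, and $\supp R$ is the exceptional
locus of $\pi$.
\end{lem}

\begin{proof}
Contract $(-1)$-curves on which $K+A$ is negative for as long as there are
any. The image of $A$ stays nef, and $R$ is as stated. If $M$ were not nef,
it would be negative on a $K_Z$-negative extremal ray. By \cite{Mor82} such
a ray is spanned by a $(-1)$-curve, a fiber of a ruling, or a line in
$\mathbb P^2$. The first is excluded by construction. The other two give
test divisors and have $K_Z$-degree at least $-3$.
\end{proof}

\begin{say}\label{cross}
A \emph{crossing} of a reduced curve is a point lying on exactly two
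components, which are nonsingular and transversal there. Blow up a
crossing, then some crossings of the total transform lying over it, and so
on. Label the two original branches $E_{(1,0)}$ and $E_{(0,1)}$, and label
the curve obtained by blowing up $E_u\cap E_{u'}$ by $E_{u+u'}$. As in
toric geometry, the labels are the primitive vectors of a regular fan in
$\mathbb R^2_{\ge0}$. If $u',u''$ are the neighbors of an interior label
$u$, then $u'+u''=nu$ with $n=-E_u^2$.

Suppose that numbers $c(E_u)\in[c_0,1]$, with $c_0>0$, satisfy
$c(E_{u+u'})\ge c(E_u)+c(E_{u'})$ at each blowup. Then $(p+q)c_0\le1$ for
every label $(p,q)$. So the number of blowups is bounded in terms of $c_0$.
\end{say}

\begin{lem}\label{perturb}
Let $P=K_Y+\sum_{j=1}^r b_jB_j$ be big and nef, with $b_j\ge0$ and all null
curves among the $B_j$. There is $\kappa>0$, depending only on the $b_j$
and the matrix of $\sum B_j$, with the following property. If
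$|b'_j-b_j|<\kappa$ for all $j$, then $K_Y+\sum b'_jB_j$ has positive
square and positive degree on every curve that is not null for $P$.
\end{lem}

\begin{proof}
Only the curves $C$ other than the $B_j$ need an argument. They satisfy
$-C^2\le2+K_YC\le2+PC$. If $C^2>0$, then $PC\ge\sqrt{P^2}$. Otherwise
$K_YC+2\in\mathbb N$, so $2+PC$ is a sum of elements of the finite set
$\{1,b_1,\dots,b_r\}$, and it exceeds 2. In both cases $PC$ is bounded away
from zero, and \eqref{cone} applies with $H=P$.
\end{proof}

\begin{lem}\label{descend}
Let $f:Y\to X$ be the minimal resolution of a normal surface singularity.
Suppose that $K_Y+B$ is numerically $f$-trivial, where $B$ has coefficients
in $[0,1]$. Then either the singularity is rational, or, near the fiber,
$B$ equals the reduced fiber and $K_Y+B\sim0$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the sum of the exceptional curves of coefficient 1. By
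\ref{local}(1) we have $R^1f_*\cO(-\Gamma)=0$, so
$R^1f_*\cO_Y=H^1(\cO_\Gamma)$. If this is nonzero, then
$\omega_\Gamma=\cO(K_Y+\Gamma)|_\Gamma$ has a nonzero section. The degree
of $\omega_\Gamma$ on a component $C$ is $-(B-\Gamma)C\le0$. Hence the
section vanishes nowhere on some connected component $\Gamma_0$, and
$\Gamma_0$ meets no other component of $B$. An exceptional curve $E$
outside $B$ has $BE=-K_YE\le0$, so it misses $\Gamma_0$ too. Thus
$\Gamma_0$ is the whole fiber. The section lifts to $\cO(K_Y+\Gamma)$
because $R^1f_*\cO(K_Y)=0$.
\end{proof}

\section{Surfaces with nef $-(K+B)$}\label{sec:neg}

\begin{say}
Let $(X,B)$ be as in \ref{main}(1), and put $N=-(K_Y+B^Y)$. By \eqref{adj},
every curve on $Y$ has square at least $-2/\eps$, and so does every curve
on a nonsingular surface dominated by $Y$. The case $B^Y=0$, $N\equiv0$ was
omitted, so $K_Y$ is not pseudoeffective. Thus $Y$ is $\mathbb P^2$ or has
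a birational morphism to a $\mathbb P^1$-bundle $Z$. In particular
$\Num(Y)$ is unimodular. All bounds in this section depend only on $\eps$.
\end{say}

\begin{lem}[Alexeev--Mori]\label{rho}
The number $\rho(Y)$ is bounded.
\end{lem}

\begin{proof}
We may assume that $Y\to Z$ exists. Let $F$ be a fiber of $Z$. In the image
of $B^Y$ the horizontal coefficients add up to at most 2; let the vertical
ones add up to $w$. Then $-K_Z\equiv wF+\Theta'$ with $\Theta'F=2$ and
$\Theta'^2\ge-4/\eps$. Since $K_Z^2\le8$, we get $w\le2+1/\eps$.

Let $\Theta$ be $N$ plus the part of $B^Y$ that is not exceptional over
$Z$. For each blowup in $Y\to Z$, let $\mu\ge0$ be the degree of the image
of $\Theta$ on the new curve. Then
\[
K_Z^2-\sum\mu^2=\Theta^2\ge-(2/\eps)(2+w).
\]
So boundedly many blowups have $\mu\ge\eps/2$. We may perform these first,
because $\mu$ does not increase on passing to an infinitely near point.

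The coefficient of a new curve is $\mu-1$ plus the coefficients of the
exceptional curves through its center. It is nonnegative, so each remaining
center is a crossing of two exceptional curves. For these blowups the
numbers $c=1-b-\eps/2\ge\eps/2$, where $b$ is the coefficient, satisfy the
inequality in \ref{cross}. This bounds their number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Enlarge the set of $f$-exceptional curves to a maximal set $S$ of curves
with negative definite intersection matrix. There are finitely many
possibilities for this matrix. Hence the lattice
$S^\perp\subset\Num(Y)$ has bounded rank and discriminant. Such lattices
fall into finitely many isometry classes \cite[Ch.~9]{Cas78}. So $S^\perp$
contains a class $h$ in the positive cone with $h^2>0$ bounded.

Let $C\notin S$ be a curve. Its projection to $S^\perp_{\mathbb Q}$ is $C$
plus an effective combination of $S$, and has nonnegative square because
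$S$ is maximal. Therefore $hC\ge1$.

Let $d$ be the absolute value of the determinant of $S$. Let $G$ be the
integral combination of $S$ that has degree 0 on the $f$-exceptional curves
and degree $d$ on the other curves of $S$. Then $G^2$ is bounded. By
\eqref{cone} there is a bounded $m$ such that $H=mh+G$ has positive square
and positive degree on all curves not contracted by $f$. By \ref{descend},
\ref{local}(2) and Nakai's criterion, $H$ comes from an ample Cartier
divisor on $X$.

The number $H^2$ is bounded, and $HK_Y=-H(B^Y+N)\le0$. Lemma~\ref{mmp} with
$A=3H$ gives $HK_Y\ge-3H^2$. Now apply \ref{MK}.
\end{proof}

\section{Surfaces with big and nef $K+B$}

\begin{say}
Choose $\eta\in(0,1]$ such that no finite sum of elements of $\cC$ lies in
$(2,2+\eta)$, and put $\gamma=\eta/4$. The difficulty with a $\cC$-pair is
that the coefficients of its null curves need not lie in $\cC$. The point
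of the next lemma is that a null curve meeting a test divisor of small
degree must be very negative, and so has coefficient close to 1.
\end{say}

\begin{lem}\label{key}
On a $\cC$-pair, every test divisor $F$ satisfies
\[
PF\ge\gamma\min\{1,\sqrt{P^2}\}.
\]
\end{lem}

\begin{proof}
Suppose not. By the Hodge index theorem $PF>0$, and every class $x$ with
$Px=PF$ has $x^2<\gamma^2$. Taking $x=F$ gives $F^2=0$, so
$K_YF+2\in\mathbb N$.

Let $C$ be a null curve with $d=CF>0$, $C^2=-n$ and coefficient $b$. Taking
$x=F+(d/n)C$ gives $d^2/n<\gamma^2$. By \eqref{adj} we get
$1-b<2\gamma^2<1/2$, and hence $1-b<4\gamma^2b$.

In the sum
\[
2+PF=(K_YF+2)+\sum b_j(B_jF)
\]
replace the coefficients of the null curves by 1. As $BF\le2+PF<3$, the sum
grows by less than $12\gamma^2$. The result is a sum of elements of $\cC$
lying strictly between $2$ and $2+\gamma+12\gamma^2\le2+\eta$, a
contradiction.
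\end{proof}

\begin{thm}\label{model}
Every minimal $\cC$-pair with $P^2\le v$ has a birational morphism
$\pi:Y\to Z$ to a nonsingular surface such that the matrix of
$D=\pi_*\Sigma$ lies in a finite set depending only on $\cC$ and $v$.
\end{thm}

\begin{proof}
We may assume $v\ge1$. Put $T=36v/\gamma^2$, and let $A=tP$ be the positive
multiple of $P$ with $A^2=T$. Then $t\ge6/\gamma>1$, and \ref{key} gives
$AF\ge6$ for all test divisors. Also $K_YA\le PA\le T$. Take $\pi$, $M$ and
$R$ from Lemma~\ref{mmp}. Put $H=\pi_*A$, which is nef, and use on $Z$ the
norm \ref{norm} defined by $H$.

\emph{Step 1. The classes $H$, $M$, $K_Z$ and $\pi_*B$ have bounded norm.}
We have $H^2\ge A^2=T$ and
\[
MH=(\pi^*M)A\le(K_Y+A)A\le2T.
\]
Lemma~\ref{mmp} applies to $A/2$ as well, so $K_Y+A/2$ is pseudoeffective.
Intersecting it with $\pi^*H$ gives $H^2\le2MH\le4T$. Hence $\|H\|^2\le4T$
and, since $M^2\ge0$, also $\|M\|^2\le8T$. Finally, $K_Z=M-H$ and
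$\pi_*B=H/t-K_Z$.

\emph{Step 2. The number $\rho(Z)$ is bounded.}
By Step 1 and \eqref{noether} it suffices to bound $p_g$. Assume $p_g\ge2$
and let $L$ be the moving part of $|K_Y|$, so that $AL\le T$. If $|L|$ maps
$Y$ onto a surface, then $p_g-2\le L^2\le(AL)^2/A^2\le T$. If it maps $Y$
onto a curve, then $L$ is numerically a sum of at least $p_g-1$ curves of
nonnegative square, so $6(p_g-1)\le T$.

\emph{Step 3. Each component $G$ of $D$ has bounded norm.}
Let $b_0$ be the least positive element of $\cC\cup\{1/3\}$. Suppose the
coefficient of $G$ is at least $b_0$. Then $HG$ and $MG$ lie between 0 and
$(H+M)\pi_*B/b_0$, and $-G^2\le2+K_ZG\le2+MG$. This bounds $\|G\|$.

Otherwise the strict transform $G'$ of $G$ is null, and it is a
$(-2)$-curve by \eqref{adj} and minimality. From $0=(K_Y+A)G'=MG+RG'$ we
see that $G'$ misses the exceptional locus. So $G^2=-2$, $HG=0$ and
$\|G\|^2=2$.

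\emph{Step 4. The number of components is bounded.}
A component with $G^2\ge0$ has $HG\ge6$ and coefficient at least $b_0$, so
there are at most $H\pi_*B/(6b_0)$ of these. Two distinct components of
negative square satisfy $\|G_1-G_2\|^2\ge-(G_1-G_2)^2\ge2$. A Euclidean
ball of bounded radius and dimension contains boundedly many points that
are this far apart.

The entries of the matrix are integers, and $|xy|\le\|x\|\,\|y\|$ bounds
them.
\end{proof}

\begin{cor}\label{toroidal}
Let $(Y,B)$ be a $\cC$-pair with $P^2\le v$ that is minimal or has all
coefficients less than $1$. Then there are a birational morphism
$\pi:Y\to Z$ to a nonsingular surface and a reduced curve $D\subset Z$ such
that
\begin{enumerate}
\item the matrix of $D$ lies in a finite set depending only on $\cC$ and
$v$;
\item $\pi$ is a composition of blowups of crossings of the total
transforms of $D$, and $\Sigma\subset\pi^{-1}(D)$.
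\end{enumerate}
\end{cor}

\begin{proof}
Contract null $(-1)$-curves until the pair is minimal, and apply
\ref{model}. Suppose $D$ has a singular point, other than a crossing, over
which $\pi$ is not an isomorphism. Blow it up, replace $D$ by its reduced
preimage, and repeat. These blowups belong to the minimal embedded
resolution of $D$. Their number and multiplicities are bounded in terms of
the $\delta$-invariant of $D$, which is at most
$\sum p_a(D_i)+\sum_{i<j}D_iD_j$. So (1) still holds.

Factor $\pi$ into blowups, and consider a first one whose center $x$ is not
a crossing. At most one branch of the total transform of $D$ passes through
$x$, and it is nonsingular. Write $B$ and $P$ also for their images on the
intermediate surfaces. The new curve $E$ has coefficient
\begin{equation}\label{coef}
b(E)=\mult_xB-1-PE .
\end{equation}
Since $b(E)\ge0$, we get $\mult_xB=1$ and $PE=0$. The first equality is
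impossible if all coefficients are less than 1. The second makes all curves
of $Y$ over $x$ null, which is impossible if $Y$ is minimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Apply \ref{toroidal} to $(Y,B^Y)$. By \eqref{coef} the numbers $c=1-b>\eps$
satisfy the inequality in \ref{cross}. So $\pi$ consists of boundedly many
blowups, and the matrix of $\pi^{-1}(D)=\sum C_j$ lies in a finite set.

By \ref{MK} it suffices to find, in any sequence of our pairs, a
subsequence with ample Cartier divisors $H$ for which $H^2$, $HK_X$ and
$H\cdot\supp B$ are bounded. Pass to a subsequence in which the matrix and
the set of $f$-exceptional $C_j$ are constant, and the coefficients of the
other $C_j$ are nondecreasing. The exceptional coefficients are
nondecreasing affine functions of the others. So every coefficient is
nondecreasing and has a limit $b_j^\infty$.

On each $Y$ of the subsequence, $P^\infty=K_Y+\sum b_j^\infty C_j$
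satisfies $P^\infty\ge P$ and $P^\infty C_j\ge0$. Hence it is big and nef,
and its null curves are among the $C_j$. They include the $f$-exceptional
curves, and their intersection matrix is invertible. So we can choose
rational $b'_j$, within the distance $\kappa$ of \ref{perturb} from
$b_j^\infty$, such that $P'=K_Y+\sum b'_jC_j$ has degree zero on the
$f$-exceptional curves and positive degree on the other null curves. This
choice serves the whole subsequence. If $m$ clears the denominators, then
$mP'$ descends to the required $H$ by \ref{descend}, \ref{local}(2) and
Nakai's criterion.
\end{proof}

\section{The descending chain condition}

\begin{thm}\label{compare}
In every infinite sequence of minimal $\cC$-pairs $(Y_s,B_s)$ with
$P_s^2\le v$ there are $s<t$ such that either $P_s^2<P_t^2$ or the two
pairs have the same type.
\end{thm}

\begin{proof}
Take $\pi_s:Y_s\to Z_s$ and $D_s$ from \ref{toroidal}. Pass to a
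subsequence in which the matrix of $D_s$ is constant, and so is the number
of crossings of any two components that are blown up by $\pi_s$. Match the
components, and these crossings, for all $s$.

\emph{Step 1. Monotone functions.}
Fix one of these crossings. Let $a_s$ be the function on
$\mathbb R^2_{\ge0}$ that is linear on each cone of the fan of $Y_s$ and
takes the value $1-b_s(E_u)\ge0$ at each label $u$. Here $b_s$ denotes the
coefficient in $B_s$. For an interior label, with $u'+u''=nu$ as in
\ref{cross},
\[
0\le P_sE_u=na_s(u)-a_s(u')-a_s(u'').
\]
So $a_s$ is concave. It is also homogeneous and nonnegative, which gives
$a_s(u+w)\ge a_s(u)+a_s(w)\ge a_s(u)$. If we blow up further crossings and
pull back $K_{Y_s}+B_s$, the formula $b_s(E_u)=1-a_s(u)$ remains true.

For $x\le1$ let $\lceil x\rceil_\cC$ be the least element of $\cC$ that is
at least $x$. Then $u\mapsto\lceil1-a_s(u)\rceil_\cC$ is a nonincreasing
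function $\mathbb N^2\to\cC$. Apply Lemma~\ref{wqo} to each of the finitely
many crossings, and the D.C.C. to each component of $D_s$. We obtain $s<t$
with
\begin{equation}\label{round}
\lceil b_s(E)\rceil_\cC\le\lceil b_t(E)\rceil_\cC
\end{equation}
for all components $E$ of $D_s$ and all $E=E_u$ over these crossings.

\emph{Step 2. Comparison.}
Blow up crossings to obtain $W_s\to Y_s$ and $W_t\to Y_t$ on which the same
labels occur. The preimages of $D_s$ and $D_t$ then have the same matrix.
Let $E$ run over their matched components, and pull back $P_s$ and $P_t$.
On $W_t$ put
\[
Q=K_{W_t}+\sum b_s(E)E .
\]
Because the matrices agree, $Q^2=P_s^2$ and $QE=P_sE\ge0$ for all $E$.

Write $P_t-Q=R^+-R^-$, with $R^\pm\ge0$ having no common component. If
$P_tE>0$, then $b_t(E)\in\cC$, and \eqref{round} gives $b_s(E)\le b_t(E)$.
Thus $P_tR^-=0$, and
\[
(R^-)^2=R^+R^-+QR^-\ge0 .
\]
By the Hodge index theorem $R^-=0$. Therefore
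\[
P_t^2-P_s^2=P_tR^++QR^+\ge0 .
\]

\emph{Step 3. Equality.}
If $P_t^2=P_s^2$, then $P_tR^+=QR^+=0$. So $(R^+)^2=0$, and again $R^+=0$.
Hence $b_s(E)=b_t(E)$ and $P_sE=P_tE$ for all $E$. By minimality, the
$\pi_s$-exceptional $(-1)$-curves of $Y_s$ have positive degree. Their
labels therefore occur on $Y_t$, together with all the labels needed to
produce them, and these are all the labels of $Y_s$. The same holds with
$s$ and $t$ exchanged. So $Y_s$ and $Y_t$ have the same labels and
coefficients, and hence the same type.
\end{proof}

\begin{cor}\label{types}
The numbers $P^2$ of minimal $\cC$-pairs form a D.C.C. set, and each value
is attained by finitely many types.
\end{cor}

\begin{proof}
A sequence with strictly decreasing $P^2$ contradicts \ref{compare}. So
does a sequence with constant $P^2$ and distinct types.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(4)]
By \ref{reduce}, $(K_X+B)^2$ is a finite sum of elements of the D.C.C. set
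in \ref{types}.
\end{proof}

\section{Surfaces with fixed $(K+B)^2$}

\begin{say}
Let $(X,B)$ be as in \ref{main}(3), and let $\bar B$ be the preimage of $B$
on $\bar X$. The conductor defines reduced curves
$\bar\Lambda\subset\bar X$ and $\Lambda\subset X$. The map
$\bar\Lambda\to\Lambda$ is finite of generic degree 2, and $X$ is the
pushout $\bar X\amalg_{\bar\Lambda}\Lambda$. We first bound the
normalization and then the gluing.
\end{say}

\begin{lem}\label{normal}
The pairs $(\bar X,\bar\Lambda+\bar B)$ are bounded.
\end{lem}

\begin{proof}
The numbers $P^2$ of the components of $Y$ lie in a D.C.C. set of positive
reals and add up to $v$. So there are boundedly many components. Each $P^2$
equals $v$ minus the sum of the others, so the values that occur satisfy
both chain conditions and are finite in number. By \ref{types} we may fix
the types of all the components.

Let $b$ be the vector of coefficients of $B^Y$. Choose a rational vector
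$b'$ close to $b$ in the smallest rational affine subspace containing $b$,
and let $P'$ be the corresponding perturbation of $P$. The coefficients 0
and 1 are unchanged, and $P'$ still has degree zero on the $f$-exceptional
curves. By \ref{perturb} we can make this choice in terms of the types
alone, so that $P'$ has positive square on each component and positive
degree on all other curves.

Let $m$ be an even integer clearing the denominators of $b'$. Then $mP'$
descends to a Cartier divisor $H$ on $\bar X$. At rational points this is
\ref{local}(2). Near the other fibers $P'=P\sim0$ by \ref{descend}. The
divisor $H$ is ample. Its square, and its degrees on $K_{\bar X}$ and on
the components of $\bar\Lambda+\bar B$, are fixed. Apply \ref{MK}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Denote the normalization of a reduced curve by the superscript $n$. Since
$X$ is $S_2$, the sheaf
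$\cO_{\bar X}/\cO_X=\cO_{\bar\Lambda}/\cO_\Lambda$ has no nonzero sections
with finite support. Hence $\cO_{\Lambda^n}/\cO_\Lambda$ injects into
$\cO_{\bar\Lambda^n}/\cO_{\bar\Lambda}$. So the $\delta$-invariant of
$\Lambda$ is at most that of $\bar\Lambda$, and the same is true of the
number of components and of their geometric genera. Thus the reduced curves
$\Lambda$ are bounded. So are the maps $\bar\Lambda\to\Lambda$, whose
graphs have bounded degree.

All the diagrams $\bar X\supset\bar\Lambda\to\Lambda$ are therefore fibers
of one diagram $U\supset V\to W$ of flat projective families, with $V\to W$
finite, over an affine scheme $S$ of finite type. Its pushout $T$ exists by
\ref{ferrand}. It is of finite type by the Artin--Tate lemma, and proper
over $S$. Since $\cO_V$ is flat over $S$, the sequence in \ref{ferrand}
stays exact on fibers. So every $X$ is a fiber of $T\to S$.

The curves $B_j$ are the images of the components of $\bar B$. By generic
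flatness, forming these images commutes with passing to fibers once $S$ is
suitably stratified. Only finitely many coefficients occur, by
\ref{normal}.
\end{proof}

\begin{say}
This completes the proof of Theorem~\ref{main}. For moduli one also wants
the family to be projective. For normal $X$ this is part of \ref{normal}.
For semi-log canonical pairs it follows from the usual residue argument,
which we include.
\end{say}

\begin{thm}\label{projective}
The semi-log canonical pairs in \ref{main}(3) lie in a bounded polarized
family. For those with rational coefficients, the Cartier index of $K_X+B$
is bounded.
\end{thm}

\begin{proof}
Keep $m$ and $H$ from \ref{normal}, and let $B'$ be the divisor on $X$ with
coefficients $b'$. If $B$ is rational, then $B'=B$. Being
$\mathbb R$-Cartier is a rational affine condition, so $K_X+B'$ is
$\mathbb Q$-Cartier. We show that $4m(K_X+B')$ is Cartier.

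Put $L=\cO(H)$. The residue map identifies $L|_{\bar\Lambda^n}$ with
$\omega^m(m\Diff)$, where $\Diff$ is the different. Let $\tau$ be the
involution of $\bar\Lambda^n$ over $\Lambda$, taken to be the identity on
inseparable components. It preserves $\Diff$ because $K_X+B'$ is
$\mathbb Q$-Cartier. At a separable node, a section of a power of $L$
descends to $X$ if its residue is $\tau$-invariant \cite[5.8]{Kol13}. At an
inseparable node, which occurs only in characteristic 2, the square of any
section descends.

Let $y$ be a singular point of $\bar\Lambda$. By log canonicity it is an
ordinary node and $\bar B$ misses it. Its two branches are joined on $Y$ by
a chain, possibly empty, of nonsingular rational curves of coefficient 1
\cite[2.31 and \S3.3]{Kol13}. Apply the residue theorem along the chain.
Since $m$ is even, a generator of $L$ at $y$ has the form
$(c+O(z))(dz/z)^m$ on both branches, with the same $c\ne0$.

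Over a small neighborhood of $x\in X$, choose a generator $\sigma$ of
$L|_{\bar\Lambda^n}$ of the form $(1+O(z))(dz/z)^m$ at every point where
$\Diff$ has coefficient 1. Then $\sigma\cdot\tau^*\sigma$ is
$\tau$-invariant, and its values agree at each node. So it lifts to a
generator $e$ of $L^2$ near $\nu^{-1}(x)$. The section $e^2$ descends to a
generator of $\cO_X(4m(K_X+B'))$ in codimension one, and hence everywhere,
as $X$ is $S_2$.

For this ample Cartier divisor, the Hilbert polynomial of $X$ is the sum of
those of $\bar X$ and $\Lambda$ minus that of $\bar\Lambda$. There are
finitely many possibilities, and \ref{MK} applies.
\end{proof}

\section{Concluding remarks}

\begin{say}
Theorem~\ref{compare} compares only matrices, so the surfaces in it may be
defined over different fields. Hence the set in \ref{main}(4) satisfies the
D.C.C. even when the field varies, as was also shown in \cite{HK19}.
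\end{say}

\begin{say}
The bounds in \ref{model} can be computed from $v$, $\eta$ and $b_0$. The
argument of \ref{compare} passes to subsequences and gives no estimate. For
an explicit lower bound on $(K+B)^2$, see \cite{AM04}.
\end{say}

\end{document}
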